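\documentclass[oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcR}{\mathcal{R}}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assum}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}

\title[Decoupling of long internal waves and bores]{Long-time decoupling of general long waves and bores in a continuously stratified fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long internal waves are commonly described by assigning one Korteweg--de Vries (KdV) equation to each vertical mode. A general disturbance excites infinitely many modes. Their speeds accumulate at zero, and they are coupled at the same order as the terms kept in the KdV equations. We prove that the modes nevertheless decouple for the two-dimensional Euler--Boussinesq equations in a channel, under a symmetry condition at the walls. The data may contain every mode and may have different stratification and shear at the two ends of the channel, as in a lock release. The solution exists on any bounded interval of KdV time and stays within $O(\eps)$ of an infinite sum of independent KdV solutions with explicitly shifted speeds. For Sobolev data without weights, we obtain decoupling on times longer by a factor $|\log\eps|$.
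\end{abstract}

\maketitle

\section{Introduction}

The standard model of long internal waves expands the flow in vertical modes and lets each mode evolve by its own KdV equation; see \cite{HM} for a survey. For an inviscid fluid between a flat bottom and a rigid lid, the underlying equations are the Euler--Boussinesq system
\begin{equation}\label{euler}
\begin{aligned}
\partial_t u+\eps(u\partial_x+w\partial_z)u+\partial_xp&=0,\\
\eps\big(\partial_t w+\eps(u\partial_x+w\partial_z)w\big)+\partial_zp&=b,\\
\partial_t b+\eps(u\partial_x+w\partial_z)b+N^2w&=0,\\
\partial_xu+\partial_zw&=0
\end{aligned}
\end{equation}
on $\R\times(0,1)$, with $w=0$ at $z=0,1$. Here $N(z)>0$ is the buoyancy frequency and $b$ is the buoyancy perturbation. The small parameter $\eps$ is both the amplitude and the squared ratio of depth to wavelength. When $\eps=0$ there are waves of speeds $c_1>c_2>\dots>0$, whose vertical profiles solve
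\begin{equation}\label{SL}
\phi_n''+c_n^{-2}N^2\phi_n=0,\qquad \phi_n(0)=\phi_n(1)=0,\qquad \int_0^1N^2\phi_n^2\,dz=1 .
\end{equation}
We label the left-moving waves by $c_{-n}=-c_n$ and $\phi_{-n}=\phi_n$. Benney \cite{Benney} showed formally that the amplitude of a single mode obeys a KdV equation in the slow time $\tau=\eps t$. Interactions between pairs of modes were studied, also formally, in \cite{GG,Yih}.

For surface water waves, the KdV approximation was justified for one direction by Craig \cite{Craig}. The splitting of general data into two KdV waves was proved by Schneider and Wayne \cite{SW} and by Bona, Colin and Lannes \cite{BCL}. Duch\^ene \cite{Duchene} treated the four waves of a two-layer fluid, and Burtea \cite{Burtea} proved long-time existence for model systems with bore-like data. In all of these problems there are finitely many long-wave speeds.

Continuous stratification is harder for two reasons. First, general data excite infinitely many modes, and $c_n\to0$. Desjardins, Lannes and Saut \cite{DLS}, who point out the lack of rigorous derivations in this setting, showed that both dispersion and nonlinearity mix the modes. In \eqref{euler} the mixing terms have the same size $\eps$ as the terms kept by Benney. Second, the natural energy controls only $\sqrt\eps\,w$. Vertical shear then gives a growth rate $\sqrt\eps$ in the energy estimates, which is too large for times of order $\eps^{-1}$. In our scaling, the existence time in \cite{DLS} is of order $\eps^{-1/2}$, for constant $N$ and suitably compatible data. Fradin \cite{Fradin} removed these hypotheses and the Boussinesq approximation, for times of order one. The KdV dynamics is not yet visible on either time scale. Bianchini and Duch\^ene \cite{BD} justified the hydrostatic limit, but with an added diffusivity.

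This paper shows that the infinitely many modes do decouple. Our first theorem concerns smooth data with arbitrary mode content that approach two different states as $x\to\pm\infty$. This includes the release of a lock between two slightly different stratifications. For every $\tau_0>0$, the solution exists up to time $\tau_0/\eps$ and is within $O(\eps)$ of a sum of independent KdV solutions, one for each $n\in\Z\setminus\{0\}$. At leading order, the other modes affect a given wave only through an explicit shift of its speed. Our second theorem concerns Sobolev data without weights. It gives an error $O(\eps^{1/2-r})$ for times of order $\eps^{-1}|\log\eps|$. Both theorems assume that $N$ and the data can be reflected smoothly across the walls.

The proofs use several earlier ideas. Norton and Wayne \cite{NW} treated two counter-propagating lattice waves, one of which has nonzero limits, by shifting the speed of the other and estimating the remaining interaction with one-sided weights. We apply this device to every pair of modes. The $\sqrt t$ bound for interactions without weights is of the type proved by Lannes \cite{Lannes}, and the exchange of accuracy for a logarithmically longer time is as in \cite{KP}. Our energy weights the vorticity and the buoyancy by opposite half derivatives and contains a cross term. Such an energy was introduced for shear flows near Couette flow by Bianchini, Coti Zelati and Dolce \cite{BCD}. Here it is constructed for variable $N$ and a background depending on $(t,x,z)$, by solving two operator equations exactly.

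Section \ref{sec:ansatz} derives the KdV equations and bounds the interaction of different modes. Section \ref{sec:setup} adds correctors and gives the equation for the error. Section \ref{sec:estimates} contains the residual and energy estimates. The two theorems are stated and proved in Sections \ref{sec:step} and \ref{sec:log}. Three technical lemmas are proved in Appendix \ref{sec:appendix}.

\section{Multi-Mode Ansatz}\label{sec:ansatz}

The following hypothesis is in force throughout.

\begin{assum}\label{as:N}
The function $N$ is the restriction to $[0,1]$ of a smooth, positive, even, $2$-periodic function.
\end{assum}

We fix the net horizontal flux to be zero and write $u=\psi_z$, $w=-\psi_x$ and $b=-N^2\eta$. We regard $U=(\psi,\eta)$ as a function on $\R\times(\R/2\Z)$ that is odd in $z$, so that it vanishes at $z=0,1$. The words even and odd always refer to $z$. We write $H^\infty=\bigcap_jH^j$, and $C^j$ for functions with bounded continuous derivatives up to order $j$. Constants never depend on $\eps\in(0,1]$.

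\begin{rem}
Assumption \ref{as:N} holds for any smooth positive $N$ that is constant near each wall. A smooth function on the strip has a smooth odd extension when its $z$-derivatives of even order vanish at the walls. We do not treat profiles or data that violate these conditions.
\end{rem}

Put $\kappa=(N^2)'/N^2$ and
\[
A_0=-N^{-2}\partial_z^2,\qquad A=A_0-\eps N^{-2}\partial_x^2,\qquad
\mcT_\psi f=\psi_zf_x-\psi_x(f_z+\kappa f).
\]
The vorticity is $u_z-\eps w_x=-N^2A\psi$. Eliminating the pressure shows that \eqref{euler} is equivalent to
\begin{equation}\label{system}
M\partial_tU+J\partial_xU+\eps Q(U,U)=0,
\end{equation}
where
\[
M=\begin{bmatrix}A&0\\0&1\end{bmatrix},\qquad
J=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
Q(U,\tilde U)=\big(\mcT_\psi A\tilde\psi,\ \mcT_\psi\tilde\eta\big).
\]
We split $M=M_0+\eps M_1$ and $Q=Q_0+\eps Q_1$, where $M_0$ and $Q_0$ have $A_0$ in place of $A$.

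Mode indices range over $\Z\setminus\{0\}$. The eigenvalues in \eqref{SL} are simple and satisfy the classical asymptotics $c_n^{-1}=\pi n/\int_0^1N+O(1/|n|)$. Hence, for $m\neq n$,
\begin{equation}\label{gaps}
C^{-1}\le|nc_n|\le C,\qquad |c_m^{-1}-c_n^{-1}|\ge C^{-1},\qquad |c_m-c_n|\ge \frac1{C|mn|}.
\end{equation}

\begin{defn}
A sequence $d_n$ is \emph{rapidly decreasing} if $d_n=O(|n|^{-p})$ for every $p$. A family of smooth functions of $z$ is \emph{tempered} if each $C^j$ norm grows at most polynomially in the indices.
\end{defn}

On odd functions of $z$, the norm $\|A_0^pf\|_{L^2}$ is equivalent to the $H^{2p}$ norm. Thus the vectors $e_n=(c_n\phi_n,\phi_n)$ are tempered. Let $(\cdot,\cdot)_N$ be the inner product of $L^2((0,1),N^2dz)^2$. Then $Je_n=c_nM_0e_n$ and $(e_n,M_0e_n)_N=2$. Every smooth odd $U(z)$ has the expansion
\[
U=\sum_n\ell_n(U)e_n,\qquad \ell_n(U)=\frac12\int_0^1N^2\big(c_n^{-1}\psi+\eta\big)\phi_n\,dz .
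\]
The coefficients are rapidly decreasing because $\ell_n(U)=c_n^{2p}\ell_n(A_0^pU)$. When $U$ also depends on $x$, the same identity gives rapid decrease in each $C^j$ or (weighted) $H^j$ norm in $x$, provided all $z$-derivatives of $U$ obey the corresponding bound.

Fix a smooth function $\chi(x)$ that equals $0$ for $x\le-1$ and $1$ for $x\ge1$. Let $\langle x\rangle=(1+x^2)^{1/2}$.

\begin{assum}\label{as:step}
The initial data are $U_0=(1-\chi)U^-(z)+\chi U^+(z)+\tilde U_0(x,z)$, where $U^\pm$ and $\tilde U_0$ are smooth and odd, and $\langle x\rangle^2\tilde U_0\in H^\infty$.
\end{assum}

Our ansatz is
\begin{equation}\label{ansatz}
W(t,x,z)=\sum_na_n(\eps t,x-c_nt)\,e_n(z),\qquad a_n(0,x)=\ell_n(U_0(x,\cdot)).
\end{equation}
In sums of this kind, $a_n$ and its derivatives are evaluated at $(\eps t,x-c_nt)$. The limits of $a_n$ at $\pm\infty$ are $a_n^\pm=\ell_n(U^\pm)$. Near $x=c_nt$ and for large $t$, the faster waves have already passed and the slower ones have not arrived. So wave $m$ is close to the constant
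\[
a_{m|n}=\begin{cases}a_m^-,&c_m>c_n,\\ a_m^+,&c_m<c_n,\end{cases}
\]
and wave $n$ travels on the background
\[
\big(\psi^{[n]},\eta^{[n]}\big)=\sum_{m\ne n}a_{m|n}e_m .
\]
These backgrounds are bounded in every $C^j$, uniformly in $n$.

For functions $a(x)$ and $\tilde a(x)$, the definition of $\mcT$ gives
\begin{gather*}
Q_0(ae_n,ae_n)=-aa_x\,\kappa\phi_n^2\,(1,c_n),\\
Q_0(ae_m,\tilde ae_n)=a\,Q_0(e_m,\tilde ae_n)+\tilde a\,Q_0(ae_m,e_n).
\end{gather*}
If $U=(\psi,\eta)$ depends only on $z$, then
\begin{equation}\label{background}
Q_0(U,ae_n)+Q_0(ae_n,U)=a_x\phi_n\Big(\frac{\psi_z}{c_n}+\frac{c_n\psi_{zzz}}{N^2},\ \psi_z-\frac{c_n(N^2\eta)_z}{N^2}\Big).
\end{equation}
For $U=e_m$ we write the right side of \eqref{background} as $a_xr_{mn}(z)$. The family $r_{mn}$ is odd and tempered, and so are
\[
p_{n,1}=\sum_{m\ne n}a_{m|n}r_{mn},\qquad
p_{n,2}=-\kappa\phi_n^2\,(1,c_n),\qquad
p_{n,3}=(c_n^2N^{-2}\phi_n,0).
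\]
Substituting $W$ into the left side of \eqref{system} gives exactly
\begin{equation}\label{substitution}
\begin{aligned}
&\eps\sum_n\Big[\partial_\tau a_n\,M_0e_n+\partial_x\big(a_np_{n,1}+\tfrac12a_n^2p_{n,2}+\partial_x^2a_n\,p_{n,3}\big)\Big]\\
&\qquad+\eps I+\eps^2\big(M_1\partial_\tau W+Q_1(W,W)\big).
\end{aligned}
\end{equation}
Here $\partial_\tau$ acts on the first argument of each $a_n$, and
\begin{equation}\label{interaction}
I=\sum_{m\neq n}(a_m-a_{m|n})\,\partial_xa_n\,r_{mn}
\end{equation}
is the interaction term, summed over both indices.

We require the $n$th bracket in \eqref{substitution} to be orthogonal to $e_n$. This gives the uncoupled KdV equations
\begin{equation}\label{kdv}
\partial_\tau a_n+\gamma_n\partial_xa_n+\alpha_na_n\partial_xa_n+\beta_n\partial_x^3a_n=0,
\end{equation}
where $\gamma_n,\alpha_n,\beta_n$ equal $\frac12(p_{n,i},e_n)_N$ for $i=1,2,3$ respectively. Explicitly,
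\begin{equation}\label{coefficients}
\begin{gathered}
\alpha_n=-c_n\int_0^1(N^2)'\phi_n^3\,dz,\qquad \beta_n=\frac{c_n^3}2\int_0^1\phi_n^2\,dz,\\
\gamma_n=\frac12\int_0^1\phi_n^2\Big(2N^2\psi^{[n]}_z+c_n^2\psi^{[n]}_{zzz}-c_n(N^2\eta^{[n]})_z\Big)dz .
\end{gathered}
\end{equation}
The first two are the classical coefficients. The speed shift $\gamma_n$ depends on the data only through $U^\pm$. Since $\|\phi_n\|_{L^\infty}\le\|\phi_n'\|_{L^2(0,1)}=|c_n|^{-1}$, we have
\begin{equation}\label{coefficient-bounds}
|\alpha_n|+|\beta_n|+|\gamma_n|\le C,\qquad |\alpha_n/\beta_n|\le C|n|^3 .
\end{equation}

The dispersion in \eqref{kdv} degenerates as $|n|\to\infty$, but the high modes are small enough to remain smooth.

\begin{lem}\label{lem:kdv-step}
Let Assumption \ref{as:step} hold, and put $s_n=(1-\chi)a_n^-+\chi a_n^+$. Each equation \eqref{kdv}, with the data in \eqref{ansatz}, has a unique global solution with $a_n-s_n\in C^1(\R,H^\infty)$. For all $j$ and $\tau_0$, the sequence
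\[
\sup_{0\le\tau\le\tau_0}\big\|\langle x\rangle^2(a_n(\tau)-s_n)\big\|_{H^j}
\]
is rapidly decreasing.
\end{lem}

The proof is in Appendix \ref{sec:appendix}. The lemma shows that the series above converge together with all their derivatives. It also implies that the interaction is integrable in time.

\begin{prop}\label{prop:interaction}
Let Assumption \ref{as:step} hold. For all $j$ and $\tau_0$,
\[
\sup_{0\le t\le\tau_0/\eps}\|I(t)\|_{H^j}+\int_0^{\tau_0/\eps}\|I(t)\|_{H^j}\,dt\le C .
\]
\end{prop}

\begin{proof}
Let $X_n=x-c_nt$ and $X_\pm=\max(\pm X,0)$. Lemma \ref{lem:kdv-step} and the Sobolev embedding give a rapidly decreasing $d_n$ such that, for $i\le j$ and $\tau\le\tau_0$,
\[
|\partial_x^i(a_m-a_m^\pm)(\tau,X)|\le d_m\langle X_\pm\rangle^{-2},\qquad
\|\langle x\rangle^2\partial_x^{i+1}a_n(\tau)\|_{L^2}\le d_n .
\]
If $c_m>c_n$, then $0\le(c_m-c_n)t=X_n-X_m\le|X_n|+(X_m)_-$. Therefore
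\[
\langle(c_m-c_n)t\rangle\le2\langle X_n\rangle\langle(X_m)_-\rangle .
\]
If $c_m<c_n$, the same inequality holds with $(X_m)_+$. In both cases the sign agrees with the one in $a_{m|n}$. After absorbing the growth of $r_{mn}$ into the sequence $d_n$, we get
\[
\|I(t)\|_{H^j}\le\sum_{m\ne n}\frac{d_md_n}{\langle(c_m-c_n)t\rangle^{2}} .
\]
This is bounded, and by \eqref{gaps} its integral over $t\ge0$ is at most $C\sum_{m,n}|mn|d_md_n<\infty$.
\end{proof}

\section{Setup of Error Equations}\label{sec:setup}

The brackets in \eqref{substitution} still force the other modes. We remove them with correctors. Suppose that $f=(f_1,f_2)$ is smooth and odd with $(f,e_n)_N=0$. Then $c_nf_1+f_2$ is orthogonal to $\phi_n$ in $L^2(N^2dz)$, and $(c_nM_0-J)(\psi,\eta)=f$ is solved by
\[
\psi=(c_n^2A_0-1)^{-1}(c_nf_1+f_2),\qquad \eta=c_n^{-1}(\psi+f_2).
\]
The inverse is taken on the orthogonal complement of $\phi_n$. It commutes with $A_0$ and has norm at most $Cn^2$ by \eqref{gaps}. So there are odd tempered families $\Phi_{n,i}(z)$ with
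\[
(c_nM_0-J)\Phi_{n,i}=p_{n,i}-\tfrac12(p_{n,i},e_n)_N\,M_0e_n,\qquad i=1,2,3 .
\]
Define
\begin{align*}
\Phi^*&=\sum_n\big(a_n\Phi_{n,1}+\tfrac12a_n^2\Phi_{n,2}+\partial_x^2a_n\,\Phi_{n,3}\big),\\
\Phi&=\Phi^*-\sum_n\ell_n\big(\Phi^*(0,x-c_nt,\cdot)\big)e_n .
\end{align*}
The last sum is annihilated by $M_0\partial_t+J\partial_x$ and makes $\Phi$ vanish at $t=0$. It is needed because $\Phi^*(0)$ need not be square integrable, and so cannot be treated as an initial error.

The full approximation is $U^a=W+\eps\Phi$. It satisfies $U^a(0)=U_0$. By \eqref{substitution} and \eqref{kdv}, its residual is
\begin{equation}\label{residual}
\Res:=M\partial_tU^a+J\partial_xU^a+\eps Q(U^a,U^a)=\eps I+\eps^2\mcR,
\end{equation}
where
\[
\begin{aligned}
\mcR={}&M_1\partial_\tau W+M_0\partial_\tau\Phi^*+M_1\partial_t\Phi\\
&+Q_1(W,W)+Q(W,\Phi)+Q(\Phi,W)+\eps Q(\Phi,\Phi).
\end{aligned}
\]
Thus $U=U^a+E$ solves \eqref{system} with data $U_0$ if and only if
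\begin{equation}\label{error}
M\partial_tE+J\partial_xE+\eps\big[Q(U^a,E)+Q(E,U^a)+Q(E,E)\big]=-\Res,\qquad E(0)=0 .
\end{equation}

For fixed $\eps$, the local theory of \eqref{error} is classical. Write $E=(\psi,\eta)$ and $q=A\psi$. Then $q$ and $\eta$ are transported by a divergence-free velocity. The other terms lose no derivatives in $H^{j-1}\times H^j$, since $A^{-1}$ gains two. The function $U^a$ enters only through bounded smooth coefficients. Suppose that $U^a$ is continuous in time with values in every $C^j$, and $\Res$ with values in $H^\infty$. Then the usual energy method (see \cite[Ch.~3]{MB}) gives a unique odd local solution, which is $C^1$ in time with values in $H^\infty$. It continues as long as $(q,\eta)$ is bounded in $H^2\times H^3$. What remains is to bound $E$ uniformly in $\eps$.

\section{Preparatory Estimates}\label{sec:estimates}

We begin with the residual.

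\begin{lem}\label{lem:residual}
Let Assumption \ref{as:step} hold, and fix $j$ and $\tau_0$. For $0\le t\le\tau_0/\eps$, the functions $W$ and $\Phi$ are uniformly bounded in $C^j$, and their $x$- and $t$-derivatives are uniformly bounded in $H^j$. Moreover,
\[
\sup_{0\le t\le\tau_0/\eps}\|\Res(t)\|_{H^j}+\int_0^{\tau_0/\eps}\|\Res(t)\|_{H^j}\,dt\le C\eps .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:kdv-step}, \eqref{kdv} and \eqref{coefficient-bounds}, the sequence
\[
\sup_{\tau\le\tau_0}\big(\|a_n\|_{C^j}+\|\partial_xa_n\|_{H^j}+\|\partial_\tau a_n\|_{H^j}\big)
\]
is rapidly decreasing for each $j$. All vertical profiles are tempered. This gives the stated bounds for $W$ and $\Phi^*$, as well as $H^j$ bounds for $\partial_\tau W$ and $\partial_\tau\Phi^*$. The bounds for $\Phi$ follow on expanding $\Phi^*(0)$ in modes. Each term of $\mcR$ has a factor that is differentiated in $x$, $t$ or $\tau$. We estimate that factor in a Sobolev norm and any other factor in a supremum norm, and get $\|\mcR\|_{H^j}\le C$. Now apply Proposition \ref{prop:interaction} in \eqref{residual}.
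\end{proof}

Next we set up the spaces for the energy estimate. The operator $A$ is self-adjoint on odd functions for the inner product $\langle f,g\rangle=\iint N^2fg\,dx\,dz$, and $A\ge c_1^{-2}$. Let $\|\cdot\|$ be the associated norm, and put
\[
\Lambda=A^{1/2},\qquad |f|_\sigma=\|\Lambda^\sigma f\| .
\]
The operator $\Lambda$ commutes with $\partial_x$. Let $\xi=(\xi_1,\xi_2)$ be the Fourier variable dual to $(x,z)$, and let $\lambda(\xi)=(1+\eps\xi_1^2+\xi_2^2)^{1/2}$. Elliptic regularity, interpolation and duality give
\begin{equation}\label{equivalence}
|f|_\sigma\asymp\|\lambda^\sigma\hat f\|_{L^2},\qquad\sigma\in\R .
\end{equation}
The constants are independent of $\eps$, because rescaling $x$ by $\sqrt\eps$ removes $\eps$ from both sides.

Let $\bar U=(\bar\psi,\bar\eta)$ be an odd background that is $C^1$ in time with values in every $C^j$. It need not decay or solve any equation. Put $\bar u=\bar\psi_z$, $\bar w=-\bar\psi_x$ and
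\[
V=\bar u\partial_x+\bar w\partial_z+\tfrac12\kappa\bar w=N^{-1}(\bar u\partial_x+\bar w\partial_z)N .
\]
This operator preserves oddness and is skew-symmetric.

\begin{defn}
An operator $P$ on odd $H^\infty$ functions has \emph{order} $\nu$ if $|Pf|_\sigma\le C_\sigma|f|_{\sigma+\nu}$ for every real $\sigma$. Here $C_\sigma$ must be independent of $\eps$ and controlled by the supremum norms of finitely many derivatives of the background. We write $P\in\mcP^\nu$ if both $P$ and $[\sqrt\eps\,V,P]$ have order $\nu$.
\end{defn}

These classes are closed under adjoints, and $\mcP^\nu\mcP^\mu\subset\mcP^{\nu+\mu}$. Consider a differential operator of order $\nu$ in $\sqrt\eps\,\partial_x$ and $\partial_z$ that preserves oddness and has smooth bounded coefficients built from $N$ and $\bar U$. Its commutator with $\sqrt\eps\,V$ is of the same kind, so it lies in $\mcP^\nu$ by \eqref{equivalence}. The other facts we need are collected in the next lemma, which is proved in Appendix \ref{sec:appendix}.

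\begin{lem}\label{lem:calculus}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\Lambda^{j/2}\in\mcP^{j/2}$ for $j\in\Z$, and $[\Lambda,\bar u]\in\mcP^0$. The operator $[\Lambda,V-\bar u\partial_x]$ has order $1$.
\item[(ii)] For $F\in\mcP^\nu$, the equation $X\Lambda^{-1}+\Lambda^{-1}X=F$ has a unique solution $X=\mcS(F)$ of finite order, and $X\in\mcP^{\nu+1}$. The map $\mcS$ is linear, does not depend on the background, and commutes with taking adjoints and with $[\partial_x,\cdot\,]$.
\end{enumerate}
\end{lem}

The following lemma lowers the growth rate in the energy estimate from $\sqrt\eps$ to $\eps$.

\begin{lem}\label{lem:energy}
There is an integer $k$ such that for each $\delta>0$ there are $\eps_0,C>0$ with the following property. Suppose that $\eps\le\eps_0$ and that $\|\bar U\|_{C^k}+\|\partial_t\bar U\|_{C^k}\le\delta$ on a time interval. Let $E=(\psi,\eta)$ be odd, be $C^1$ in time with values in $H^\infty$, and solve
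\begin{equation}\label{linearized}
M\partial_tE+J\partial_xE+\eps\big[Q(\bar U,E)+Q(E,\bar U)\big]=(F_1,F_2).
\end{equation}
Then there is an energy $\mcE(t)$ with
\[
\tfrac12\big(|\psi|_{3/2}^2+|\eta|_{1/2}^2\big)\le\mcE\le\tfrac32\big(|\psi|_{3/2}^2+|\eta|_{1/2}^2\big)
\]
and
\[
\Big|\frac{d\mcE}{dt}\Big|\le C\eps\,\mcE+C\mcE^{1/2}\big(|F_1|_{-1/2}+|F_2|_{1/2}\big).
\]
\end{lem}

\begin{proof}
\emph{Change of variables.} Let $q=A\psi$ and $\bar q=A\bar\psi$, and define the even functions $g=\bar q_z+\kappa\bar q$ and $h=\bar\eta_z+\kappa\bar\eta$. Since $\mcT_{\bar\psi}=V+\frac12\kappa\bar w$, system \eqref{linearized} reads
\begin{equation}\label{components}
\begin{aligned}
q_t+\eta_x+\eps Vq-\eps g\psi_x&=F_1-\eps\big(\tfrac12\kappa\bar wq+\bar q_x\psi_z\big),\\
\eta_t+\psi_x+\eps V\eta-\eps h\psi_x&=F_2-\eps\big(\tfrac12\kappa\bar w\eta+\bar\eta_x\psi_z\big).
\end{aligned}
\end{equation}
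Set
\[
Z=(\Lambda^{-1/2}q,\Lambda^{1/2}\eta)=(\Lambda^{3/2}\psi,\Lambda^{1/2}\eta),\qquad
\tilde F=(\Lambda^{-1/2}F_1,\Lambda^{1/2}F_2).
\]
The two expressions in parentheses in \eqref{components} are bounded by $C\|Z\|$ in the norms $|\cdot|_{-1/2}$ and $|\cdot|_{1/2}$ respectively. For the transport terms we write
\[
\Lambda^{\pm1/2}V\Lambda^{\mp1/2}=\mcK\pm\tfrac12\Lambda^{-1/2}[\Lambda,V]\Lambda^{-1/2},
\]
where
\[
\mcK=\tfrac12\big(\Lambda^{1/2}V\Lambda^{-1/2}+\Lambda^{-1/2}V\Lambda^{1/2}\big)
\]
is skew-symmetric. By Lemma \ref{lem:calculus}(i), the operator $\sqrt\eps\,(\mcK-V)$ has order $0$. By the same statement, $\frac12\Lambda^{-1/2}[\Lambda,V]\Lambda^{-1/2}$ differs from $Y\partial_x$ by an operator of order $0$, where
\[
Y=\tfrac12\Lambda^{-1/2}[\Lambda,\bar u]\Lambda^{-1/2}\in\mcP^{-1},\qquad Y^*=-Y .
\]
Put $G_1=\Lambda^{-1/2}g\Lambda^{-3/2}$ and $G_2=\Lambda^{1/2}h\Lambda^{-3/2}$. Both lie in $\mcP^{-1}$. Then \eqref{components} becomes
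\begin{equation}\label{Z-equation}
Z_t+(\Lambda^{-1}J+\eps B)Z_x+\eps\mcK Z=\tilde F+\eps B_0Z,\qquad
B=\begin{bmatrix}-Y-G_1&0\\-G_2&Y\end{bmatrix},
\end{equation}
with $B_0$ of order $0$.

\emph{The symmetrizer.} The operator $\eps B\partial_x$ is only bounded by $C\sqrt\eps$, and $B$ is not symmetric. We look for a symmetric $S\in\mcP^0$ such that $\Sigma=S\Lambda^{-1}J+B$ is symmetric. This means $S\Lambda^{-1}J-J\Lambda^{-1}S=B^*-B$. In entries, the conditions are
\begin{equation}\label{entries}
\begin{aligned}
S_{12}\Lambda^{-1}-\Lambda^{-1}S_{21}&=2Y+G_1-G_1^*,\\
S_{21}\Lambda^{-1}-\Lambda^{-1}S_{12}&=-2Y,\\
S_{22}\Lambda^{-1}-\Lambda^{-1}S_{11}&=G_2,
\end{aligned}
\end{equation}
together with the adjoint of the third equation. Define
\[
P=\tfrac12\Lambda^{-1/2}g\Lambda^{-1/2},\quad
R=\mcS\big(2Y+\tfrac12(G_1-G_1^*)\big),\quad
\Theta=\mcS\big(\Lambda^{-1/2}h\Lambda^{-1/2}\big).
\]
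By Lemma \ref{lem:calculus}, all three lie in $\mcP^0$. The operators $P$ and $\Theta$ are symmetric, and $R$ is skew-symmetric. So
\[
S=\begin{bmatrix}\Theta&P+R\\ P-R&\Lambda^{1/2}h\Lambda^{-1/2}+\Lambda^{-1/2}h\Lambda^{1/2}-\Theta\end{bmatrix}
\]
is symmetric and lies in $\mcP^0$. The left sides of the first two equations in \eqref{entries} are
\[
[P,\Lambda^{-1}]\pm(R\Lambda^{-1}+\Lambda^{-1}R)=\tfrac12(G_1-G_1^*)\pm\big(2Y+\tfrac12(G_1-G_1^*)\big),
\]
as required. The left side of the third is
\[
G_2+\Lambda^{-1/2}h\Lambda^{-1/2}-\Theta\Lambda^{-1}-\Lambda^{-1}\Theta=G_2 .
\]

\emph{The energy identity.} Let $\mcE=\langle(1+\eps S)Z,Z\rangle$. The two-sided bound holds once $\eps\|S\|\le\frac12$. We have
\[
(1+\eps S)(\Lambda^{-1}J+\eps B)=\Lambda^{-1}J+\eps\Sigma+\eps^2SB .
\]
The operators $\Lambda^{-1}J\partial_x$ and $\mcK$ are skew-symmetric, while $\Sigma$ and $S$ are symmetric. Hence \eqref{Z-equation} gives
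\[
\begin{aligned}
\frac{d\mcE}{dt}={}&\eps\langle(\partial_tS)Z,Z\rangle+\eps\langle[\partial_x,\Sigma]Z,Z\rangle-2\eps^2\langle SBZ_x,Z\rangle\\
&+\eps^2\langle[\mcK,S]Z,Z\rangle+2\langle(1+\eps S)(\tilde F+\eps B_0Z),Z\rangle .
\end{aligned}
\]
The operators $S$ and $\Sigma$ are linear in $(\bar u,g,h)$. So $\partial_tS$ and $[\partial_x,\Sigma]$ are given by the same formulas with these three functions differentiated, and they have order $0$. Since $B$ has order $-1$, the operator $\sqrt\eps\,SB\partial_x$ has order $0$. Since $S\in\mcP^0$ and $\sqrt\eps\,(\mcK-V)$ has order $0$, so does $\sqrt\eps\,[\mcK,S]$. Therefore
\[
|d\mcE/dt|\le C(\eps+\eps^{3/2})\|Z\|^2+C\|\tilde F\|\|Z\| .
\]
We have used finitely many operator bounds, and each involves finitely many derivatives of $\bar U$ and $\partial_t\bar U$. This determines $k$.
\end{proof}

We now pass to higher derivatives and to the nonlinear equation. The next result applies to any approximate solution, and its constants do not depend on the length of the time interval.

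\begin{prop}\label{prop:stability}
Let $l\ge k+6$ be even and let $\delta>0$. There are $\eps_0,K_0>0$ such that the following holds for $\eps\le\eps_0$. Let $U^a$ be odd and $C^1$ on $[0,t_*]$ with values in every $C^j$, and let its residual be continuous with values in $H^\infty$. Suppose that
\[
\|U^a\|_{C^{l+4}}+\|\partial_tU^a\|_{C^l}+\|\Res\|_{H^{l+1}}\le\delta\quad\text{on }[0,t_*].
\]
Define
\[
\rho(t)=K_0e^{K_0\eps t}\int_0^t\|\Res(t')\|_{H^{l+1}}\,dt' .
\]
If $\rho(t_*)<1$, then the solution of \eqref{error} exists on $[0,t_*]$ and satisfies $\|E(t)\|_{H^l}\le C\rho(t)$, where $C$ depends only on $l$ and $N$.
\end{prop}

\begin{proof}
Let $D=A-\partial_x^2$. This differential operator commutes with $\Lambda$, $M$ and $\partial_x$. The spectral theorem and \eqref{equivalence} give, for $j\ge0$,
\begin{equation}\label{D-norm}
|D^{j/2}f|_\sigma\asymp|f|_{\sigma+j}+|\partial_x^jf|_\sigma\asymp\|\lambda^\sigma\langle\xi\rangle^j\hat f\|_{L^2}.
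\end{equation}
For $E=(\psi,\eta)$, set
\[
\|E\|_l^2=|D^{l/2}\psi|_{3/2}^2+|D^{l/2}\eta|_{1/2}^2 .
\]
Then $\|E\|_{H^l}\le C\|E\|_l$. We work on a time interval, starting at $0$, on which $\|E\|_l\le1$.

By \eqref{D-norm}, $A^{-1}$ is bounded on each $H^j$ uniformly in $\eps$. So \eqref{error} bounds $\partial_tE$ in $H^{l-3}$. By the Sobolev embedding, $U=U^a+E$ and $\partial_tU$ are bounded in $C^k$ in terms of $\delta$. Hence Lemma \ref{lem:energy} applies with $\bar U=U$. The function $E'=D^{l/2}E$ solves \eqref{linearized} with right side $-D^{l/2}\Res-\eps\Gamma$, where
\[
\Gamma=D^{l/2}\big[Q(U^a,E)+Q(E,U^a)+Q(E,E)\big]-Q(U,E')-Q(E',U).
\]
We claim that
\begin{equation}\label{commutator}
|\Gamma_1|_{-1/2}+|\Gamma_2|_{1/2}\le C\big(\delta+\|E\|_l\big)\|E\|_l .
\end{equation}

Let $(f,f^a,\sigma)$ be $(A\psi,A\psi^a,-\frac12)$ for the first component and $(\eta,\eta^a,\frac12)$ for the second. In both cases,
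\[
\|\lambda^\sigma\langle\xi\rangle^l\hat f\|_{L^2}+\|\lambda^\sigma\langle\xi\rangle^l\hat\psi\|_{L^2}\le C\|E\|_l ,
\]
and the component of $\Gamma$ is
\[
D^{l/2}\big(\mcT_{\psi^a}f+\mcT_\psi f^a+\mcT_\psi f\big)-\mcT_{\psi^a+\psi}D^{l/2}f-\mcT_{D^{l/2}\psi}(f^a+f).
\]
Expand this by the Leibniz rule. All terms with $l+1$ derivatives on $\psi$ or on $f$ cancel. Two kinds of terms remain, and we estimate them in the Fourier norm of \eqref{equivalence}. Multiplication by a $C^1$ function is bounded in that norm for $|\sigma|\le1$, by interpolation and duality.

The terms of the first kind are derivatives of $\psi$ or $f$ of order at most $l$, multiplied by functions with $C^1$ norm at most $C\delta$. They contribute at most $C\delta\|E\|_l$.

The terms of the second kind are smooth functions of $z$ times $\partial^\mu\psi\,\partial^\nu f$, where $|\mu|,|\nu|\le l$ and $|\mu|+|\nu|\le l+2$. Let $\xi=\xi'+\xi''$ with $|\xi'|\ge|\xi''|$. Peetre's inequality and $\lambda\le\langle\cdot\rangle$ give
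\[
\lambda(\xi)^\sigma\langle\xi'\rangle^{|\mu|}\langle\xi''\rangle^{|\nu|}\le C\lambda(\xi')^\sigma\langle\xi'\rangle^l\langle\xi''\rangle^{5/2},
\]
and the case $|\xi'|\le|\xi''|$ is symmetric. We also have $\|\langle\xi\rangle^{5/2}\hat f\|_{L^1}\le C\|f\|_{H^4}\le C\|E\|_l$, and likewise for $\psi$. By Young's inequality these terms contribute at most $C\|E\|_l^2$. This proves \eqref{commutator}.

Let $\mcE$ be the energy of $E'$. Then $\mcE\asymp\|E\|_l^2$, $\mcE(0)=0$, and
\[
\frac{d\mcE}{dt}\le C\eps\,\mcE+C\mcE^{1/2}\|\Res\|_{H^{l+1}} .
\]
Gr\"onwall's inequality gives $\|E(t)\|_l\le\rho(t)$ for some $K_0$ depending only on $l$, $\delta$ and $N$. Since $\rho(t)\le\rho(t_*)<1$, the norm $\|E\|_l$ cannot reach $1$. The continuation criterion of Section \ref{sec:setup} now extends the solution to $[0,t_*]$.
\end{proof}

\section{Long-time approximation of step-like solutions}\label{sec:step}

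We can now show that the modes decouple on every bounded interval of slow time.

\begin{theorem}\label{thm:step}
Let Assumptions \ref{as:N} and \ref{as:step} hold. Let $a_n$ solve the KdV equation \eqref{kdv} with coefficients \eqref{coefficients} and data $\ell_n(U_0)$. For every $\tau_0>0$ and every integer $j\ge0$ there are $\eps_0,C>0$ with the following property. For $0<\eps\le\eps_0$, system \eqref{system} has a unique odd solution $U$ with
\[
U(0)=U_0,\qquad U-U_0\in C^1([0,\tau_0/\eps],H^\infty),
\]
and
\[
\sup_{0\le t\le\tau_0/\eps}\Big\|U(t)-\sum_{n\ne0}a_n(\eps t,x-c_nt)\,(c_n\phi_n,\phi_n)\Big\|_{C^j}\le C\eps .
\]
If $U^-=U^+=0$, the same estimate holds in $H^j$.
\end{theorem}

\begin{proof}
Choose an even $l\ge\max(k+6,j+2)$. By Lemma \ref{lem:residual}, the approximation $U^a=W+\eps\Phi$ satisfies the bounds required in Proposition \ref{prop:stability} for $t_*=\tau_0/\eps$, with $\delta$ independent of $\eps$. The same lemma gives
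\[
\rho(t_*)\le CK_0e^{K_0\tau_0}\eps ,
\]
which is less than $1$ for small $\eps$. So $E$ exists on $[0,t_*]$ and $\|E\|_{H^l}\le C\eps$.

Since $\partial_tU^a$ takes values in $H^\infty$, so does $U^a-U_0$. Solutions in the stated class therefore correspond exactly to $H^\infty$ solutions of \eqref{error}, which gives existence and uniqueness. Finally, $U-W=E+\eps\Phi$, where $\Phi$ is bounded in $C^j$ and $H^l$ embeds in $C^j$. If $U^\pm=0$, then all $s_n$ vanish and $\Phi$ is bounded in $H^j$ as well.
\end{proof}

\begin{rem}
In a lock release the fluid starts at rest, so $\psi_0=0$ and $a_{\pm n}(0,x)=\frac12\int_0^1N^2\eta_0\phi_n\,dz$. Each mode in which the two stratifications differ then launches a KdV step in each direction. Since $\tau_0$ is arbitrary, the theorem follows these steps past the time at which they would break without dispersion. The shift $\gamma_n$ moves the $n$th wave by the distance $\gamma_n\eps t$, which is of order one. It cannot be omitted when $\gamma_n\neq0$ and $a_n$ is not constant.
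\end{rem}

\section{Decoupling beyond the KdV time scale}\label{sec:log}

For square integrable data, the conservation laws of the KdV equation bound the ansatz for all time. This lets us take $\tau_0$ of order $|\log\eps|$. We also drop the weight.

\begin{assum}\label{as:sobolev}
The initial data $U_0$ are odd and belong to $H^\infty$.
\end{assum}

We keep the definitions of Sections \ref{sec:ansatz} and \ref{sec:setup}, now with $a_n^\pm=0$ and $\gamma_n=0$. The next lemma replaces Lemma \ref{lem:kdv-step} and is proved in Appendix \ref{sec:appendix}.

\begin{lem}\label{lem:kdv-sobolev}
Let Assumption \ref{as:sobolev} hold. Then every $a_n$ is global, and $\sup_{\tau\ge0}\|a_n(\tau)\|_{H^j}$ is rapidly decreasing for each $j$.
\end{lem}

\begin{theorem}\label{thm:log}
Let Assumptions \ref{as:N} and \ref{as:sobolev} hold, and let $j\ge0$ be an integer. There are $C,K>0$ with the following property. For each $r\in(0,1/2)$ and all sufficiently small $\eps$, system \eqref{system} has a unique odd solution $U\in C^1([0,t_\eps],H^\infty)$ with data $U_0$, where $t_\eps=rK^{-1}\eps^{-1}|\log\eps|$. For $0\le t\le t_\eps$,
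\[
\Big\|U(t)-\sum_{n\ne0}a_n(\eps t,x-c_nt)\,(c_n\phi_n,\phi_n)\Big\|_{H^j}\le C\eps^{1/2}e^{K\eps t}\le C\eps^{1/2-r}.
\]
\end{theorem}

\begin{proof}
Choose an even $l\ge\max(k+6,j)$. We use Lemma \ref{lem:kdv-sobolev} and sum over modes as in the proof of Lemma \ref{lem:residual}. This shows that $W$, $\Phi$, their time derivatives, $I$ and $\mcR$ are bounded in every Sobolev norm, uniformly for $t\ge0$. So one value of $\delta$, and hence of $K_0$, serves in Proposition \ref{prop:stability} for all $t_*$.

To integrate $I$ without weights, fix $t$ and define
\[
b_n(x)=\sum_{i\le l+2}\ \sup_{0\le\tau\le\eps t}|\partial_x^ia_n(\tau,x)| .
\]
Each supremum is at most $|\partial_x^ia_n(0,x)|+\int_0^{\eps t}|\partial_x^i\partial_\tau a_n(\tau,x)|\,d\tau$. By \eqref{kdv} and Lemma \ref{lem:kdv-sobolev}, we get $\|b_n\|_{L^2}\le(1+\eps t)d_n$, where $d_n$ is rapidly decreasing and independent of $t$. For $m\ne n$, a linear change of variables gives
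\[
\iint_{\R^2}b_m(x-c_mt')^2\,b_n(x-c_nt')^2\,dx\,dt'=\frac{\|b_m\|_{L^2}^2\|b_n\|_{L^2}^2}{|c_m-c_n|}.
\]
Applying the Cauchy--Schwarz inequality in time to \eqref{interaction}, we obtain
\[
\int_0^t\|I\|_{H^{l+1}}\,dt'\le C\sqrt t\,(1+\eps t)^2\sum_{m\neq n}\frac{d_md_n\|r_{mn}\|_{C^{l+1}}}{|c_m-c_n|^{1/2}} .
\]
The sum converges by \eqref{gaps}. Together with \eqref{residual}, this gives
\[
\int_0^t\|\Res\|_{H^{l+1}}\,dt'\le C\eps\sqrt t\,(1+\eps t)^2+C\eps^2t\le C\eps^{1/2}(1+\eps t)^3 .
\]
Hence $\rho(t)\le C\eps^{1/2}e^{K\eps t}$ with $K=K_0+1$. In particular, $\rho(t_\eps)\le C\eps^{1/2-r}<1$ for small $\eps$. The theorem follows from Proposition \ref{prop:stability} and the identity $U-W=E+\eps\Phi$.
\end{proof}

The interval of slow time in Theorem \ref{thm:log} grows without bound as $\eps\to0$. For example, take as data a sum of KdV solitons in finitely many different modes with $\alpha_n\ne0$. The solitons may overlap at first. They pass through each other, and each keeps its shape and its KdV speed up to time $t_\eps$, with an error that tends to zero. On this time scale, neither of the mixing mechanisms found in \cite{DLS} transfers energy between modes at leading order.

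\appendix

\section{Proofs of lemmas}\label{sec:appendix}

We use two known results about the equation $v_\tau+vv_x+v_{xxx}=0$.

First, suppose that $v(0)$ has limits $C_\pm$ at $\pm\infty$, that $v(0)-C_\pm\in L^2(\R_\pm)$, and that $\partial_xv(0)\in H^{j-1}$ with $j\ge2$. Then there is a unique global solution with $v-v(0)\in C(\R,H^j)$ \cite{ILS}.

Second, for data in $H^j$ with $j\ge2$ an integer, the polynomial conservation laws give
\begin{equation}\label{conservation}
\sup_{\tau\in\R}\|v(\tau)\|_{H^j}\le\Omega_j\big(\|v(0)\|_{H^j}\big)\,\|v(0)\|_{H^j},
\end{equation}
where $\Omega_j$ is a nondecreasing function \cite{BS}.

If $\alpha_n\ne0$, equation \eqref{kdv} reduces to this form through
\begin{equation}\label{rescaling}
a_n(\tau,x)=(\beta_n/\alpha_n)\,v(\beta_n\tau,x-\gamma_n\tau).
\end{equation}
If $\alpha_n=0$, it is linear and is solved by the Fourier transform.

\begin{proof}[Proof of Lemma \ref{lem:kdv-step}]
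Global existence and uniqueness follow from the first result above. The function $v_n=a_n-s_n$ solves
\begin{equation}\label{v-equation}
\big(\partial_\tau+(\gamma_n+\alpha_na_n)\partial_x+\beta_n\partial_x^3+\alpha_ns_n'\big)v_n=f_n,
\end{equation}
where $f_n=-(\gamma_n+\alpha_ns_n)s_n'-\beta_ns_n'''$. The function $f_n$ is supported in $[-1,1]$. Both $\|f_n\|_{H^j}$ and $\|\langle x\rangle^2v_n(0)\|_{H^j}$ are rapidly decreasing. For $j\ge2$, the usual energy estimate, with \eqref{coefficient-bounds} and $\|\partial_xv_n\|_{L^\infty}\le C\|v_n\|_{H^2}$, gives
\begin{equation}\label{v-energy}
\frac d{d\tau}\|v_n\|_{H^j}\le C_j\big(1+\|v_n\|_{H^2}\big)\|v_n\|_{H^j}+\|f_n\|_{H^j},
\end{equation}
with $C_j$ independent of $n$.

Take $j=2$ first. A continuity argument shows that $\|v_n\|_{H^2}\le1$ on $[0,\tau_0]$ when $|n|$ is large. The remaining solutions are finite in number and global. So $\|v_n\|_{H^2}$ is bounded on $[0,\tau_0]$, uniformly in $n$. Gr\"onwall's inequality in \eqref{v-energy} now shows that $\sup_{\tau\le\tau_0}\|v_n\|_{H^j}$ is rapidly decreasing for every $j$. In particular, the coefficients in \eqref{v-equation} are bounded in every $C^j$, uniformly in $n$.

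For the weights, let $\omega=\langle x\rangle/\langle x/L\rangle$ with $L\ge1$. This function is bounded, and its derivatives are bounded uniformly in $L$. For $i=1,2$, the function $\omega^iv_n$ solves \eqref{v-equation} with right side
\[
\omega^if_n+(\gamma_n+\alpha_na_n)(\omega^i)'v_n+\beta_n[\partial_x^3,\omega^i]v_n .
\]
The $H^j$ norm of this expression is at most $C\|f_n\|_{H^j}+C\|\langle x\rangle^{i-1}v_n\|_{H^{j+2}}$, uniformly in $L$ and $n$. We apply the linear energy estimate and let $L\to\infty$, first for $i=1$ and then for $i=2$. This gives the weighted bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:calculus}]
Let $L=\Lambda^\theta$ with $\theta\in\{\frac12,1\}$, and let $F$ have order $\nu$. We claim that
\begin{equation}\label{sylvester}
LX+XL=F
\end{equation}
has exactly one solution of finite order, and that this solution has order $\nu-\theta$. We use the classical formula (see \cite{BR})
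\[
X=\int_0^\infty e^{-sL}Fe^{-sL}\,ds .
\]
The integral converges in the operator norms of order $\nu$, because $L\ge c_1^{-\theta}>0$. Differentiating the integrand in $s$ shows that $X$ solves \eqref{sylvester}. Conversely, if $X$ is any solution of finite order, integrating $\frac d{ds}(e^{-sL}Xe^{-sL})$ recovers the formula.

The spectral theorem gives $\int_0^\infty|e^{-sL}f|_{\sigma+\theta/2}^2\,ds=\frac12|f|_\sigma^2$. By the Cauchy--Schwarz inequality,
\[
|\langle Xf,g\rangle|\le C\int_0^\infty|e^{-sL}f|_{\sigma+\nu-\theta/2}\,|e^{-sL}g|_{-\sigma+\theta/2}\,ds\le C|f|_{\sigma+\nu-\theta}|g|_{-\sigma}.
\]
This proves the claim.

Now let $T$ be either $\sqrt\eps\,V$ or $V-\bar u\partial_x$. Then $[T,A]$ is a differential operator of order $2$ in $\sqrt\eps\,\partial_x$ and $\partial_z$. We apply the claim to the identities
\begin{align*}
\Lambda[T,\Lambda]+[T,\Lambda]\Lambda&=[T,A],\\
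\Lambda^{1/2}[T,\Lambda^{1/2}]+[T,\Lambda^{1/2}]\Lambda^{1/2}&=[T,\Lambda].
\end{align*}
It shows that $[T,\Lambda]$ has order $1$ and that $[T,\Lambda^{1/2}]$ has order $\frac12$. Next,
\[
[T,\Lambda^{-1/2}]=-\Lambda^{-1/2}[T,\Lambda^{1/2}]\Lambda^{-1/2}
\]
has order $-\frac12$. Taking products proves the first and last assertions of (i).

Suppose that $F\in\mcP^\nu$ and that $X$ solves \eqref{sylvester} with $L=\Lambda$. With $T=\sqrt\eps\,V$ we have
\[
\Lambda[T,X]+[T,X]\Lambda=[T,F]-[T,\Lambda]X-X[T,\Lambda].
\]
The right side has order $\nu$, so $X\in\mcP^{\nu-1}$. The choice $F=[A,\bar u]\in\mcP^1$ gives $X=[\Lambda,\bar u]\in\mcP^0$, which completes (i).

The equation in (ii) is equivalent to $\Lambda X+X\Lambda=\Lambda F\Lambda$, and $\Lambda F\Lambda\in\mcP^{\nu+2}$. So $X\in\mcP^{\nu+1}$. The other properties of $\mcS$ can be read off the integral formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kdv-sobolev}]
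We may take $j\ge2$. If $\alpha_n=0$, the $H^j$ norm of $a_n$ is conserved. Otherwise \eqref{conservation}, \eqref{rescaling} and \eqref{coefficient-bounds} give
\[
\sup_\tau\|a_n(\tau)\|_{H^j}\le\Omega_j\big(C|n|^3\|a_n(0)\|_{H^j}\big)\,\|a_n(0)\|_{H^j}.
\]
The sequence $\|a_n(0)\|_{H^j}$ is rapidly decreasing. So the argument of $\Omega_j$ is bounded in $n$, and the lemma follows.
\end{proof}

\end{document}
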